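# A Wegner estimate for interacting fermions at positive density

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the disorder-averaged one-particle density of states of interacting lattice fermions in one dimension, uniformly in the volume. The bound holds for every finite-range interaction that conserves the particle number, at every positive temperature and filling, and for a sufficiently smooth random potential of any nonzero strength. For Gaussian disorder the density of states is analytic in a strip and strictly positive. The proof is non-perturbative and does not use localization. We also show that the averaged spectral functions of chains with smooth random couplings are smooth at nonzero frequency. In two dimensions we obtain Hölder continuity for Gaussian disorder at infinite temperature.

## 1 Introduction

Wegner's estimate [We] is one of the few facts about disordered solids that hold at every energy and every disorder strength. It says that independent electrons in a random potential with a bounded probability density have a bounded density of states. Wegner also gave a lower bound, which makes the density of states strictly positive for Gaussian disorder. The upper bound became a standard ingredient of localization proofs, and in one dimension it was soon strengthened to smoothness [ST, CK].

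When the electrons interact, the density of states seen in tunneling and photoemission is the spectral density of the one-particle Green's function. Interactions can change it qualitatively, as the Coulomb gap [ES] and the zero-bias anomaly [AA] show. It is therefore natural to ask whether Wegner's bounds survive in an interacting gas of positive density.

The mathematical literature answers two neighboring questions. For a fixed number of interacting particles there are Wegner estimates for the total energy [Ki, CS, KZ, HK]. Their constants depend on the particle number, so they do not reach positive density. At positive density, Matos and Schenker [MS] proved Hölder continuity of the integrated density of states of the weakly interacting Hubbard model in the Hartree–Fock approximation. Apart from models reducible to free or classical particles, we know of no volume-independent continuity estimate for the exact spectral function.

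Here we prove both of Wegner's bounds for interacting chains at any positive temperature. For the Anderson–Hubbard chain, the upper bound does not even depend on the Hubbard coupling.

The one-particle proof uses the fact that eigenvalues increase with the potential at each site. This is no longer available: an excitation energy is a difference of two many-body eigenvalues, and its thermal weight also depends on the disorder. What remains true is that raising the potential by $s$ everywhere multiplies an evolved creation operator by $e^{ist}$. Averaging over a common shift is a familiar device in multi-particle estimates, see [Ch]. However, the mean potential fluctuates less and less as the volume grows.

We therefore shift the potential only inside the Lieb–Robinson cone [LR]. At time $t$ the cone contains $O(t)$ sites. An imaginary shift $s=iy$ gains a factor $e^{-yt}$ and costs only $e^{Cy^2t}$. The same count is marginal in two dimensions, as in the Imry–Ma argument [IM].

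The main work is to show that the Gibbs state tolerates the complex shift at a comparable cost. Analyticity of one-dimensional Gibbs states goes back to Araki [Ar]. Scandi and Alhambra [SA] recently extended it to long-range translation-invariant chains, with a transfer operator built from Hastings' quantum belief propagation [Ha]. We need estimates that are uniform in inhomogeneous and unbounded on-site fields. In that generality, Rouzé and Stilck França [RS] proved stretched-exponential clustering. To get a zero-free disc, we combine a more rapidly decaying version of Hastings' kernel with an invariant complex cone in the spirit of Rugh [Ru].

Here is the plan.

- Section 2 describes the model and the assumptions on the disorder.
- Section 3 states the results. The upper and lower bounds are Theorems 3.1 and 3.5. Theorem 3.7 treats random couplings and Proposition 3.8 treats the plane.
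- Section 4 derives these results from an estimate on Gibbs states, Proposition 3.4, which is proved in Section 5.
- Section 6 lists the cases left open. The Appendix contains the locality lemma used throughout.

## 2 The model

### 2.1 The many-body setup

Let $\Lambda\subset\mathbb Z$ be a finite interval with at least two sites, and let $\mathfrak h=\ell^2(\Lambda)\otimes\mathbb C^m$. We write $a(f)$ and $a^*(f)$ for the annihilation and creation operators on the fermionic Fock space over $\mathfrak h$. For $X\subset\Lambda$, those with $f$ supported in $X$ generate an algebra $\mathcal A_X$. The number of particles in $X$ is $N_X$, and $N=N_\Lambda$. We set
$$X_r=\{y\in\Lambda:\operatorname{dist}(y,X)\le r\}.$$

An operator $A$ has *charge* $q\in\mathbb Z$ if $[N,A]=qA$. It is *even* if it commutes with $(-1)^N$. Even elements of $\mathcal A_X$ commute with $\mathcal A_Y$ when $X\cap Y=\emptyset$.

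A *chain operator of bond strength at most $J$* is a sum of even terms
$$K=\sum_{\{x,x+1\}\subset\Lambda}\Phi_x+\sum_{x\in\Lambda}V_x,\qquad \Phi_x\in\mathcal A_{\{x,x+1\}},\quad \|\Phi_x\|\le J,\quad V_x\in\mathcal A_{\{x\}}.$$
No bound is imposed on the $V_x$. We call $K$ self-adjoint if all its terms are. We write $K_X$ for the sum of the terms whose bond or site lies in $X$.

The Hamiltonian $H$ is a self-adjoint chain operator of bond strength at most $J$, all of whose terms have charge zero. Its on-site terms are
$$V_x=U_x+\sum_{i=1}^p v_{x,i}N_{x,i}.$$
Here the $m$ orbitals at $x$ are divided into $p$ groups, and $N_{x,i}$ counts the particles in the $i$-th group. The operators $\Phi_x$ and $U_x$ are deterministic and the $v_{x,i}$ are random. The dynamics are
$$\tau^t(A)=e^{itH}Ae^{-itH},\qquad \tau_X^t(A)=e^{itH_X}Ae^{-itH_X}.$$

The Anderson–Hubbard chain has $m=2$, $p=1$ and $U_x=Un_{x\uparrow}n_{x\downarrow}$. Any finite-range model on a chain or a strip takes the above form after sites are grouped into blocks.

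### 2.2 The disorder

The $v_{x,i}$ are independent. We assume that their densities $g=g_{x,i}$ satisfy one of the following conditions, with a common constant $M$.

**(D$_k$)** $g\in C^k(\mathbb R)$ and $\int_{\{g>0\}}|g^{(j)}|^2/g\le M$ for $1\le j\le k$.

**(D$_\omega$)** $g$ extends analytically to the strip $|\operatorname{Im}v|<1/M$, and $\int|g(v+iy)|\,dv\le e^{My^2}$ for $|y|<1/M$.

Gaussian and Cauchy laws of any width satisfy (D$_\omega$). The compactly supported density proportional to $(1-v^2)_+^{2k}$ satisfies (D$_k$), and so do its rescalings.

### 2.3 The state

For each realization of the disorder, the gas is in the Gibbs state
$$\langle A\rangle=\operatorname{tr}(\varrho A),\qquad \varrho=\frac{e^{-\beta H+\alpha N}}{\operatorname{tr}e^{-\beta H+\alpha N}},\qquad 0\le\beta\le\beta_0,\quad\alpha\in\mathbb R .$$
The number $\beta_0<\infty$ is arbitrary. For $\beta>0$ the chemical potential is $\mu=\alpha/\beta$.

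Unless stated otherwise, constants depend only on $J,m,\beta_0,M$ and $k$. In particular they do not depend on $\Lambda$, $\alpha$ or the $U_x$.

## 3 Main results

### 3.1 The density of states

The form $(A,B)\mapsto\langle\{A^*,B\}\rangle$ is non-negative and $\tau$-invariant. Hence for each unit vector $f\in\mathfrak h$ there is a probability measure $\nu_f$ with
$$\int e^{itE}\,d\nu_f(E)=\mathbb E\big\langle\{a(f),\tau^t(a^*(f))\}\big\rangle .\tag{3.1}$$
The averaged retarded Green's function is $\int(z-E)^{-1}d\nu_f(E)$, for $\operatorname{Im}z>0$.

For independent electrons, $\nu_f$ is the averaged spectral measure of the one-particle Hamiltonian, which is the object of Wegner's estimate. If $f$ is supported on one site, $\nu_f$ is the local density of states. If $f$ is a plane wave, it is the momentum-resolved spectral function.

### 3.2 The Wegner estimate

**Theorem 3.1 (The upper bound).**

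(i) *Assume (D$_k$) with $k\ge3$, and let $f$ be a unit vector supported on one site. Then*
$$\nu_f(\Delta)\le C|\Delta|\qquad\text{for every Borel set }\Delta\subset\mathbb R .$$
*The density $n_f$ of $\nu_f$ has continuous derivatives, bounded by $C$, of all orders $j<k/2-1$. If $k\ge5$, the same holds for every unit vector $f\in\mathfrak h$ and $j<k/2-2$.*

(ii) *Assume (D$_\omega$). There are $C,\gamma>0$ such that, for every unit vector $f\in\mathfrak h$, the density $n_f$ extends analytically to $|\operatorname{Im}E|<\gamma$ and is bounded there by $C$.*

**Remark 3.2.** The bounds pass to every limit point of $\nu_f$ as $\Lambda\uparrow\mathbb Z$.

Smoothness of $n_f$ requires some smoothness of $g$, since $n_f=g$ when $p=1$ and $\Phi_x=U_x=0$. The constants in (ii) must also depend on the temperature. For decoupled Hubbard sites with $U>0$, one has
$$n_f(E)=g(E)\,(1-d(E))+g(E-U)\,d(E-U),$$
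where $d(v)=\langle n_\downarrow\rangle$ at potential $v$. For Gaussian $g$ this function develops a jump at $E=\mu-U$ as $\beta\to\infty$.

Theorem 3.1 follows from a statement in the time domain.

**Proposition 3.3 (Decay of charged correlations).** *Let $X$ be an interval, let $A\in\mathcal A_X$ have charge $q\ne0$, and let $B\in\mathcal A_\Lambda$. Then, with $C$ depending also on $|X|$,*
$$|\mathbb E\langle B\tau^t(A)\rangle|+|\mathbb E\langle\tau^t(A)B\rangle|\le C\|A\|\|B\|\times\begin{cases}(1+|t|)^{-k/2}&\text{under (D}_k),\\ e^{-\gamma|t|}&\text{under (D}_\omega).\end{cases}$$

The proposition and its proof apply verbatim to spin chains, with $N_{\{x\}}=S^z_x+S$. This includes the random-field XXZ chain.

The only information needed about the Gibbs state is the following deterministic estimate, in which $\|\cdot\|_1$ is the trace norm.

**Proposition 3.4 (Complex perturbations of the Gibbs state).** *Let $K$ be a self-adjoint chain operator of bond strength at most $J$. Let $W$ be a sum of at most $\ell$ even self-adjoint terms of norm at most $1$, supported on distinct bonds. Set $Z(z)=\operatorname{tr}e^{-K-zW}$. There are $\delta,C>0$, depending only on $J$, such that for $|z|\le\delta$ we have $Z(z)\neq0$ and*
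$$\Big|\log\frac{Z(z)}{Z(0)}-z\frac{Z'(0)}{Z(0)}\Big|\le C\ell|z|^2,\qquad \Big\|\frac{e^{-K-zW}}{Z(z)}\Big\|_1\le e^{C\ell|z|^2}.\tag{3.2}$$

### 3.3 Positivity

**Theorem 3.5 (The lower bound).** *Let $\Phi_x$ and $U_x$ be given on all of $\mathbb Z$, with $\sup_x\|U_x\|<\infty$. Let the $v_{x,i}$ be centered Gaussians of variance $\sigma^2>0$. Fix $\beta$, $\alpha$ and a finitely supported unit vector $f$. Then for every compact $\Delta\subset\mathbb R$,*
$$\inf_{\Lambda\supset\operatorname{supp}f}\ \inf_{E\in\Delta}\ n_f(E)>0 .$$

**Remark 3.6.** In this setting, let $G_S(z)$ be the averaged retarded Green's function restricted to a finite set $S$ of sites, in any thermodynamic limit. By Theorems 3.1 and 3.5 it continues analytically across the real axis, where its imaginary part is negative definite. It is therefore invertible there. For any self-adjoint reference matrix $h_S$, the Dyson equation $G_S(z)^{-1}=z-h_S-\Sigma_S(z)$ then defines a self-energy that is analytic near $\mathbb R$ and satisfies $\operatorname{Im}\Sigma_S(E)<0$.

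### 3.4 Random couplings

If all couplings are random, no conservation law is needed, and neutral observables are covered too.

**Theorem 3.7.** *Let $H=\sum_x\sum_{i=1}^pv_{x,i}\Phi_{x,i}$, where the $\Phi_{x,i}\in\mathcal A_{\{x,x+1\}}$ are even, self-adjoint and of norm at most $1$. Assume that $|v_{x,i}|\le J/p$, that (D$_k$) holds and that $\alpha=0$. For an interval $X$, $A\in\mathcal A_X$ and $B\in\mathcal A_\Lambda$,*
$$\big|\partial_t^k\,\mathbb E\langle B\tau^t(A)\rangle\big|\le C\|A\|\|B\|(1+|t|)^{-k/2},$$
*with $C$ depending also on $p$ and $|X|$. If (D$_k$) holds for every $k$, with constants $M_k$, then the measure with Fourier transform $\mathbb E\langle A^*\tau^t(A)\rangle$ has a $C^\infty$ density on $\mathbb R\setminus\{0\}$, with local bounds independent of $\Lambda$.*

This also holds for spin chains, such as the random-bond Heisenberg chain.

### 3.5 Two dimensions

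**Proposition 3.8.** *Consider the model of Section 2 on a finite box of $\mathbb Z^2$, with one term of norm at most $J$ for each nearest-neighbor bond. Let the $v_{x,i}$ be Gaussians of variance $\sigma^2>0$, and let $\beta=0$. There are $C,\vartheta>0$, depending only on $J,m,\sigma$, such that $\nu_f(\Delta)\le C|\Delta|^\vartheta$ for all intervals $\Delta$ and all unit vectors $f$ supported on one site.*

## 4 Proofs

For $T\ge1$ set $r(T)=\lceil(1+4eJ)T\rceil$. By (A.2), if $A\in\mathcal A_X$ and $I=X_{r(T)}$, then
$$\|\tau^t(A)-\tau^t_I(A)\|\le e^{-T}\|A\|\quad\text{for }|t|\le T,\qquad |I|\le|X|+CT.\tag{4.1}$$
This holds for every realization of the disorder.

### 4.1 Proof of Proposition 3.3

We treat $\mathbb E\langle B\tau^t(A)\rangle$; the other order is handled identically. We may assume $\|A\|=\|B\|=1$ and $T:=|t|\ge1$. By (4.1) it suffices to bound $Y=\mathbb E\langle B\tau_I^t(A)\rangle$.

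Let $\chi_{x,i}=1$ for $x\in I$ and $\chi_{x,i}=0$ otherwise. Let $G$ be the joint density of $v$, and set
$$G_s(v)=G(v+s\chi),\qquad\varrho_s(v)=\varrho(v+s\chi).$$
The substitution $v\to v+s\chi$ adds $sN_I$ to $H_I$. Since $[H_I,N_I]=0$ and $[N_I,A]=qA$, it multiplies $\tau_I^t(A)$ by $e^{iqst}$. For real $s$ we obtain
$$e^{-iqst}\,Y=F(s):=\int G_s(v)\operatorname{tr}\big(\varrho_s(v)\,B\,\tau_I^t(A)\big)\,dv,\tag{4.2}$$
where $\tau_I^t$ is evaluated at the unshifted $v$.

Apply Proposition 3.4 with $K=\beta H-\alpha N$, $W=N_I/(2m)$ and $z=2m\beta s$, assigning each site of $I$ to an adjacent bond. It gives $s_0>0$ such that, for every $v$, the matrix $\varrho_s(v)$ is analytic in $|s|\le s_0$ and
$$\|\varrho_s(v)\|_1\le e^{C|I||s|^2}.\tag{4.3}$$

*Analytic disorder.* Under (D$_\omega$) the integrand in (4.2) is analytic for $|s|<\min(s_0,1/M)$, and its $L^1$ norm is locally bounded in $s$. So $F$ is analytic and (4.2) holds in this disc. Taking $s=iy\operatorname{sgn}(qt)$ with $y>0$ gives
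$$|Y|\le\exp\big(-y|t|+(C+pM)\,y^2|I|\big).$$
Since $|I|\le|X|+C|t|$, a small fixed $y$ gives exponential decay.

*Smooth disorder.* Cauchy's estimate on the circle $|s|=s_0|I|^{-1/2}$ and (4.3) give
$$\big\|\partial_s^j\varrho_s|_{s=0}\big\|_1\le C|I|^{j/2},\qquad j\le k,\tag{4.4}$$
uniformly in $v$.

Under (D$_k$), each $g^{(j)}$ with $1\le j\le k$ vanishes almost everywhere on $\{g=0\}$. It is integrable by the Cauchy–Schwarz inequality, and hence has integral zero. So $s\mapsto G_s$ is $C^k$ with values in $L^1$. Moreover, the random variables $(g^{(j)}/g)(v_{x,i})$ are centered, with variance at most $M$.

Expand $\partial_s^jG_s$ by Leibniz's rule and group the terms by the set $S$ of differentiated factors:
$$\partial_s^jG_s|_{s=0}=G\sum_{1\le|S|\le j}\xi_S .$$
Each $\xi_S$ is a linear combination of products of such centered variables, with one factor for each index in $S$. By independence the $\xi_S$ are mutually orthogonal, and $\mathbb E|\xi_S|^2\le C$. There are at most $C|I|^j$ sets $S$, so
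$$\big\|\partial_s^jG_s|_{s=0}\big\|_{L^1}\le C|I|^{j/2}.\tag{4.5}$$

Differentiating (4.2) $k$ times at $s=0$ now gives $|qt|^k|Y|\le C|I|^{k/2}\le C|t|^{k/2}$. ∎

### 4.2 Proof of Theorem 3.1

Define an operator $S(t)$ on $\mathfrak h$ by
$$\langle f|S(t)f'\rangle=\mathbb E\langle\{a(f),\tau^t(a^*(f'))\}\rangle,$$
and let $S_{xy}(t)$ be its $m\times m$ blocks. Write $\epsilon(t)$ for the decaying factor in Proposition 3.3. That proposition gives $\|S_{xy}(t)\|\le C\epsilon(t)$.

Odd operators with disjoint supports anticommute. So (A.2), with $r=|x-y|-1$, gives
$$\|S_{xy}(t)\|\le 2e^{4eJ|t|+1-|x-y|}\qquad(x\ne y).$$
Use the first bound for $|x-y|\le r(1+|t|)$ and the second otherwise. Schur's test yields
$$\|S(t)\|\le C(1+|t|)\,\epsilon(t)+Ce^{-|t|}.$$

All the assertions follow by Fourier inversion of (3.1), after decreasing $\gamma$. We use the bound on $S_{xx}(t)$ when $f$ is supported on one site, and the bound on $S(t)$ otherwise. ∎

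### 4.3 Proof of Theorem 3.5

In this proof, constants may depend on all the data except $\Lambda$, $E$ and $T$. We show that $n_f$ is approximately log-convex on short scales, which an analytic function cannot be near a zero.

Choose $\phi\in C_c^\infty((-1,1))$ with $\int|\hat\phi|^2=1$, where $\hat\phi(E)=\int\phi(t)e^{-itE}dt$. Set
$$n^T(E)=T\int|\hat\phi(T(E-E'))|^2\,n_f(E')\,dE' .$$
We claim that, for $s=T^{-3/4}$ and $T$ large,
$$n^T(E)^2\le(1+CT^{-1/4})\,n^T(E-s)\,n^T(E+s)+O(T^{-\infty}).\tag{4.6}$$

*Step 1: a positive local observable.* Let $X$ be the smallest interval containing the support of $f$, and let $I=X_{r(T)}$. Put
$$\Psi_E=T^{-1/2}\int\phi(t/T)\,e^{-itE}\,\tau_I^t(a^*(f))\,dt,\qquad O_E=\{\Psi_E^*,\Psi_E\}.$$
Then $0\le O_E\le CT$, $[O_E,N_I]=0$ and $O_{E+s}(v+s\chi)=O_E(v)$. By (3.1), (4.1) and the substitution $v\to v+s\chi$,
$$n^T(E+s)=\int G_s\operatorname{tr}(\varrho_sO_E)\,dv+O(Te^{-T})\qquad\text{for all }s\in\mathbb R.\tag{4.7}$$

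*Step 2: comparison of the shifted states.* Let $K_s=\beta H-\alpha N+\beta sN_I$ and $P_s=e^{\beta sN_I/2}e^{-K_s/2}$. Duhamel's formula gives $\partial_sP_s=P_sL_s$, where
$$L_s=\beta\int_0^{1/2}\big(e^{K_s/2}N_Ie^{-K_s/2}-e^{uK_s}N_Ie^{-uK_s}\big)\,du .$$
Let $\Xi=\sup_{|s|\le1}\|L_s\|$. For $|s|\le1$, Gronwall's inequality gives $\|P_s^{-1}P_0\|\le e^{|s|\Xi}$. Hence $P_sP_s^*\ge e^{-2|s|\Xi}P_0P_0^*$, that is,
$$e^{-K_s}\ge e^{-2|s|\Xi}\,e^{-\beta sN_I/2}\,e^{-K_0}\,e^{-\beta sN_I/2}.\tag{4.8}$$

To estimate $\Xi$, note that
$$\|L_s\|\le\beta\sup_{0\le u\le1/2}\big\|e^{uK_s}[K_s,N_I]e^{-uK_s}\big\|.$$
The commutator is a sum of at most two bounded terms, each supported on a bond $Y$ that joins $I$ to its complement. Lemma A.1, applied to the chain operator $-iK_s$, gives
$$\Xi\le C\sum_Y\sum_{r\ge0}\frac{(2\beta J)^r}{r!}\exp\Big(C\sum_{x\in Y_r}\sum_i(1+|v_{x,i}|)\Big).$$
For every integer $l\ge1$, the exponential has $L^l(\mathbb P)$ norm at most $C_l^{r+1}$. So all moments of $\Xi$ are bounded uniformly in $\Lambda$ and $T$, and $\mathbb P(\Xi>T^{1/2})=O(T^{-\infty})$.

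*Step 3: proof of (4.6).* Since $O_E\ge0$ commutes with $N_I$, the Cauchy–Schwarz inequality gives
$$\langle O_E\rangle^2\le\langle e^{-\beta sN_I}O_E\rangle\,\langle e^{\beta sN_I}O_E\rangle .$$
The first bound in (3.2) gives $\operatorname{tr}e^{-K_s}\operatorname{tr}e^{-K_{-s}}\le e^{CTs^2}(\operatorname{tr}e^{-K_0})^2$. For Gaussian disorder, $G^2=e^{p|I|s^2/\sigma^2}G_sG_{-s}$. Combining these three facts with (4.8), we get
$$G\,\langle O_E\rangle\le e^{2|s|\Xi+CTs^2}\big(G_s\operatorname{tr}(\varrho_sO_E)\big)^{1/2}\big(G_{-s}\operatorname{tr}(\varrho_{-s}O_E)\big)^{1/2}.$$
For $s=T^{-3/4}$ the prefactor is at most $1+CT^{-1/4}$ on the event $\Xi\le T^{1/2}$. The complementary event contributes $O(T^{-\infty})$ to $\mathbb E\langle O_E\rangle$. Integrating over $v$, and using Cauchy–Schwarz, (4.7) and the bound $n^T\le C$, we obtain (4.6).

*Step 4: absence of zeros.* Suppose the theorem fails along a sequence of intervals and energies. By Theorem 3.1(ii) and Montel's theorem, a subsequence of the densities converges locally uniformly to a bounded analytic function $n\ge0$ with a real zero $E_0$.

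The second moment of $\nu_f$ is at most $2\,\mathbb E\|[H,a^*(f)]\|^2\le C$. Hence $\int n=1$, and the zero has finite order $j\ge1$. Thus, with $c>0$,
$$n(E_0+u)=cu^j+O(|u|^{j+1})\qquad\text{for all real }u.$$

Inequality (4.6) passes to $n$ by dominated convergence. Since $\hat\phi$ is a Schwartz function and $Ts\to\infty$,
$$n^T(E_0+ls)=c\,(ls)^j(1+o(1)),\qquad l=1,2,3 .$$
Take $E=E_0+2s$ in (4.6), divide by $c^2s^{2j}$ and let $T\to\infty$. The result is $4^j\le3^j$, a contradiction. ∎

### 4.4 Proof of Theorem 3.7

Let $\|A\|=\|B\|=1$. The operator $A^{(k)}=(i[H,\cdot\,])^kA$ lies in $\mathcal A_{X_k}$ and has norm at most $C$. This settles the case $|t|\le1$.

For $T=|t|\ge1$, fix $I=X_{k+r(T)}$ and put $c_I(t')=\mathbb E\langle B\tau_I^{t'}(A)\rangle$. We have $\partial_t^k\tau_I^t(A)=\tau_I^t(A^{(k)})$, and likewise for $\tau$. By (4.1) it suffices to bound $c_I^{(k)}(t)$.

Multiplying all the couplings in $H_I$ by $e^s$ has the same effect on $\tau_I^t$ as multiplying $t$ by $e^s$. A change of variables therefore gives
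$$c_I(e^st)=\int\tilde G_s(v)\operatorname{tr}\big(\tilde\varrho_s(v)\,B\,\tau_I^t(A)\big)\,dv .$$
Here $\tilde G_s$ is obtained from $G$ by replacing $g(v)$ with $e^{-s}g(e^{-s}v)$ for each coupling in $H_I$. The matrix $\tilde\varrho_s$ is the Gibbs state of $H+(e^{-s}-1)H_I$.

Proposition 3.4, with $W$ a multiple of $H_I$, gives (4.4) for $\tilde\varrho_s$. The $s$-derivatives of $e^{-s}g(e^{-s}v)$ at $s=0$, of orders $1$ to $k$, have integral zero. Since $g$ has bounded support, their quotients by $g$ are bounded in $L^2(g\,dv)$. Hence the proof of (4.5) applies to $\tilde G_s$, and
$$|(t\partial_t)^jc_I(t)|\le C|I|^{j/2},\qquad j\le k .$$
The operator $t^k\partial_t^k$ is a polynomial of degree $k$ in $t\partial_t$. So $|c_I^{(k)}(t)|\le C|t|^{-k/2}$, as required.

For the last assertion, $E^k$ times the measure in question has Fourier transform bounded by $C(1+|t|)^{-k/2}$. It thus has a $C^j$ density for $j<k/2-1$, and $k$ is arbitrary. ∎

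### 4.5 Proof of Proposition 3.8

We use the Lieb–Robinson bound for time-dependent even interactions [NSY], in the interaction picture of the on-site terms. Together with Duhamel's formula, it gives the following standard statement. There is $C=C(J)$ such that, for $A\in\mathcal A_{\{x\}}$, $T\ge1$ and $I=\{y\in\Lambda:|y-x|\le CT\}$,
$$\|\tau^t(A)-\tau_I^t(A)\|\le Ce^{-T}\|A\|\qquad\text{for }|t|\le T.\tag{4.9}$$

At $\beta=0$ the state does not depend on $v$ and is invariant under $\tau_I$. Define $\nu_f^I$ by (3.1) with $\tau_I$ in place of $\tau$. The mean of the $p|I|$ potentials in $I$ is Gaussian, has standard deviation at least $c/T$, and is independent of the deviations from that mean. Changing the mean only translates the spectral measure. Hence $\nu_f^I$ is the convolution of a probability measure with a centered Gaussian of standard deviation $c/T$.

Let $F(E)=(\sin E/E)^2$, so that $F(2E)=F(E)\cos^2E$. Let $\Gamma$ be the centered Gaussian density of standard deviation $c/4$. Both $F*\Gamma$ and $(F\sin^2)*\Gamma$ lie between two positive multiples of $(1+E^2)^{-1}$. So there is $\theta\in(0,1)$ with
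$$(F\cos^2)*\Gamma\le\theta\,F*\Gamma .\tag{4.10}$$

Fix $E_0$ and put $u(L)=\int F(L(E-E_0))\,d\nu_f(E)$ for $L\ge1$. Take $T=4L$. The functions $F(L\,\cdot)$ and $F(2L\,\cdot)$ are Fourier transforms of probability measures on $[-T,T]$. By (4.9), replacing $\nu_f$ with $\nu_f^I$ changes $u(L)$ and $u(2L)$ by at most $Ce^{-L}$. Then (4.10) gives
$$u(2L)\le\theta\,u(L)+Ce^{-L}.$$
Iterating, $u(2^j)\le C\theta^j$ uniformly in $E_0$. Since $F\ge\sin^21$ on $[-1,1]$, the claim follows. ∎

## 5 Proof of Proposition 3.4

The Jordan–Wigner transformation maps an even operator supported on an interval to an operator acting on the tensor factors of that interval. We may therefore assume that $\mathcal A_X$ is the tensor product of matrix algebras over the sites of $X$.

Write $\Lambda=[1,n_0]$ and $K(z)=K+zW$. For $|z|\le1$ this is a chain operator with bond terms $\Phi_x(z)$ of norm at most $J'=J+1$.

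### 5.1 Cutting a bond

The first step expresses the effect of one bond through the real-time evolution, whose locality is insensitive to the on-site terms.

**Lemma 5.1.** *Let $X=\{x,x+1\}$ and $K'(z)=K(z)-\Phi_x(z)$. There are analytic functions $\eta_r(z)\in\mathcal A_{X_r}$, $r\ge0$, such that $\eta=\sum_r\eta_r$ satisfies*
$$e^{-K(z)}=\eta(z)\,e^{-K'(z)}\,\eta(\bar z)^*\qquad(|z|\le1/8).$$
*Moreover, with $M_1\ge1$ depending only on $J$,*
$$\sum_{r\ge0}4^r\sup_{|z|\le1/8}\|\eta_r(z)\|\le M_1,\qquad\|\eta(z)^{-1}\|\le M_1 .$$

**Proof.** For arbitrary matrices $L$ and $A$, write $A(\zeta)=e^{i\zeta L}Ae^{-i\zeta L}$. The entire function $F(\zeta)=A(\zeta)e^{-L}$ grows at most exponentially. It obeys the KMS boundary relation $F(t+i)=e^{-L}A(t)$.

Let $w(\zeta)=e^{1-\cosh\zeta}$. Then $w(0)=1$, and $|w(t+iy)|\le e^{1-\frac12\cosh t}$ for $|y|\le1$. For $0<u<1$, apply Cauchy's formula to $w(\zeta-iu)F(\zeta)$ at the point $iu$ of the strip $0<\operatorname{Im}\zeta<1$. Integrating the result over $u$ gives
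$$\int_0^1e^{-uL}Ae^{-(1-u)L}\,du=\Big(\int\kappa(t)A(t)\,dt\Big)e^{-L}+e^{-L}\int\overline{\kappa(t)}A(t)\,dt,\tag{5.1}$$
where
$$\kappa(t)=\frac1{2\pi i}\int_0^1\frac{w(t-iu)}{t-iu}\,du,\qquad|\kappa(t)|\le e^{-\frac12\cosh t}\operatorname{arsinh}(1/|t|).$$

Now take $A=\Phi_x(z)$ and $L=L_\lambda(z)=K'(z)+\lambda\Phi_x(z)$, with $0\le\lambda\le1$. Set $Y_\lambda(z)=\int\kappa(t)A(t)\,dt$. Since $L_\lambda(\bar z)^*=L_\lambda(z)$ and $\Phi_x(\bar z)^*=\Phi_x(z)$, Duhamel's formula and (5.1) give
$$\partial_\lambda e^{-L_\lambda(z)}=-Y_\lambda(z)\,e^{-L_\lambda(z)}-e^{-L_\lambda(z)}\,Y_\lambda(\bar z)^* .$$
The required identity therefore holds with $\eta=\eta^{(1)}$, where $\partial_\lambda\eta^{(\lambda)}=-Y_\lambda\eta^{(\lambda)}$ and $\eta^{(0)}=1$.

The interval $X_r$ contains at most $2r+1$ bonds, so Lemma A.1 applies to $L_\lambda(z)$ with $b_r=(2r+1)/8$. It yields $Y_\lambda=\sum_rY_{\lambda,r}$, with $Y_{\lambda,r}\in\mathcal A_{X_r}$ analytic in $z$, and
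$$\sum_r4^r\sup_{\lambda,z}\|Y_{\lambda,r}(z)\|\le J'\int|\kappa(t)|\exp\big(|t|/4+16J'|t|e^{|t|/2}\big)\,dt=:M_0 .$$
The integral is finite because $\cosh t$ grows faster than $|t|e^{|t|/2}$.

Expand $\eta$ in its Dyson series, and assign each product $Y_{\lambda_1,r_1}\cdots Y_{\lambda_j,r_j}$ to the index $r=\max_lr_l$. The identity is assigned to $r=0$. Since $4^r\le\prod_l4^{r_l}$, the first bound holds with $M_1=e^{M_0}$. The second follows from Gronwall's inequality. ∎

### 5.2 The transfer operator

Fix an integer $R\ge1$, to be chosen below, and put $b=2R+2$. In what follows, $C_R$ denotes constants depending only on $J$ and $R$.

For any interval $Y$, the Dyson series and Hölder's inequality for trace norms give
$$\|e^{-K_Y(z)}-e^{-K_Y}\|_1\le\big(e^{|z|\|W_Y\|}-1\big)\operatorname{tr}e^{-K_Y}.\tag{5.2}$$
Suppose $|Y|\le b$ and $|z|\le1/(8b)$. Then $Z_Y(z)=\operatorname{tr}_Ye^{-K_Y(z)}$ is nonzero. The partial expectation
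$$\psi_z(A)=Z_Y(z)^{-1}\operatorname{tr}_Y\big(e^{-K_Y(z)}A\big)$$
satisfies
$$\|\psi_z(A)\|\le2\|A\|,\qquad\|\psi_z(A)-\psi_0(A)\|\le C_R|z|\|A\|,\tag{5.3}$$
and $\psi_0$ is a positive map.

For $n>b$, put $n'=n-b$ and $Y=[n'+1,n]$. Apply Lemma 5.1 to the bond $\{n',n'+1\}$ of the chain $[1,n]$. For $A\in\mathcal A_{[1,n]}$ we get
$$\operatorname{tr}_{[1,n]}\big(e^{-K_{[1,n]}(z)}A\big)=Z_Y(z)\operatorname{tr}_{[1,n']}\big(e^{-K_{[1,n']}(z)}\mathcal L_zA\big),\qquad\mathcal L_zA=\psi_z\big(\eta(\bar z)^*A\,\eta(z)\big).\tag{5.4}$$

### 5.3 An invariant cone

Let $\mathcal B_{n,r}=\mathcal A_{[n-r,n]\cap\Lambda}$, and set $c=1/(4M_1^2)$ and $\varepsilon=c^3/4$. Call $A$ *$n$-admissible* if
$$A=P+iQ+\sum_{r>R}A_r,$$
where $P,Q\in\mathcal B_{n,R}$ are self-adjoint, $A_r\in\mathcal B_{n,r}$, and
$$\varepsilon\le P\le\varepsilon^{-1},\qquad\varepsilon\le Q\le\varepsilon^{-1},\qquad\sum_{r>R}2^r\|A_r\|\le1 .$$

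**Lemma 5.2.** *Choose $R$ sufficiently large and then $\delta>0$ sufficiently small, both depending only on $J$. If $|z|\le2\delta$, $n>b$ and $A$ is $n$-admissible, then $\lambda\mathcal L_zA$ is $n'$-admissible for some $\lambda\in\mathbb C\setminus\{0\}$.*

**Proof.** Write $A_R=P+iQ$, so that $\|A_R\|\le2/\varepsilon$. Expand
$$\mathcal L_zA=\sum_{j,l\ge0}\ \sum_{r\ge R}T_{jlr},\qquad T_{jlr}=\psi_z\big(\eta_j(\bar z)^*A_r\,\eta_l(z)\big).$$
The term $T_{jlr}$ lies in $\mathcal B_{n',d}$, where $d=\max(j,l,r-b)$.

*The errors.* If $r>R$, then $2^d\le2^{-R}2^{j+l+r}$. If $r=R$ and $\max(j,l)>R$, then $2^d\le2^{-R}4^{j+l}$. Summing over the terms of these two kinds,
$$\sum2^d\|T_{jlr}\|\le2M_1^2(1+2/\varepsilon)\,2^{-R}.\tag{5.5}$$

Let $\tilde\eta=\sum_{j\le R}\eta_j(0)$. The remaining terms add up to an element of $\mathcal B_{n',R}$. By (5.3) and Cauchy's estimate for the $\eta_j$, this element differs from $\psi_0(\tilde\eta^*A_R\tilde\eta)$ by at most $C_R|z|$.

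Choose $R$ so that $4^R\ge2M_1^2$ and the right side of (5.5) is at most $\varepsilon^2/4$. Then choose $\delta\le1/(16b)$ so that $2C_R\delta\le\varepsilon^2/4$.

*The main term.* We have $\|\eta(0)-\tilde\eta\|\le M_14^{-R}\le1/(2M_1)$. Hence $c\le\tilde\eta^*\tilde\eta\le1/c$.

The operator $\tilde\eta$ is supported in $[n'-R,n'+R+1]$, whereas $P$ and $Q$ are supported in $[n'+R+2,n]\subset Y$. So $\tilde\eta$ and $\tilde\eta^*$ commute with $P$ and $Q$. Also, $\bar P=\psi_0(P)$ and $\bar Q=\psi_0(Q)$ are numbers in $[\varepsilon,1/\varepsilon]$. Positivity of $\psi_0$ gives
$$\psi_0(\tilde\eta^*A_R\tilde\eta)=P'+iQ',\qquad c\bar P\le P'\le\bar P/c,\qquad c\bar Q\le Q'\le\bar Q/c .$$

Let $\theta=c^2/2$. If $\bar Q\le\bar P$, take $\lambda=(1+i\theta)/\bar P$. The real and imaginary parts of $\lambda(P'+iQ')$ then satisfy
$$\frac c2\le\frac{P'-\theta Q'}{\bar P}\le\frac1c,\qquad\frac{c^3}2\le\frac{Q'+\theta P'}{\bar P}\le\frac2c .$$
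If $\bar P<\bar Q$, take $\lambda=(1-i\theta)/\bar Q$, which gives the same bounds with the two parts exchanged. In either case both parts lie between $2\varepsilon$ and $1/(2\varepsilon)$, and $|\lambda|\le2/\varepsilon$.

After multiplication by $\lambda$, the errors belonging to $\mathcal B_{n',R}$ have total norm at most $\varepsilon$. Adding them keeps both parts between $\varepsilon$ and $1/\varepsilon$. The terms with $d>R$ form the new tail. By (5.5), its weighted norm is at most $\varepsilon/2\le1$. ∎

### 5.4 End of the proof

The operator $(1+i)1$ is $n_0$-admissible. Apply (5.4) and Lemma 5.2 repeatedly, until the remaining chain $[1,n]$ has $n\le b$ sites. For $|z|\le2\delta$, this writes $Z(z)$ as a nonzero multiple of $\psi_z(A)$, where $A$ is $n$-admissible and $\psi_z$ now refers to $Y=[1,n]$.

We have $\operatorname{Re}\psi_0(P+iQ)\ge\varepsilon$. By (5.3), and after decreasing $\delta$ if necessary,
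$$|\psi_z(A)-\psi_0(P+iQ)|\le2^{1-R}+C_R|z|<\varepsilon .$$
Hence $Z(z)\ne0$ for $|z|\le2\delta$.

The function $\varphi(z)=\log(Z(z)/Z(0))=\sum_{j\ge1}\varphi_jz^j$ is therefore analytic in this disc. By (5.2) with $Y=\Lambda$, it satisfies $\operatorname{Re}\varphi\le2\delta\ell$. Carathéodory's inequality gives $|\varphi_j|\le4\delta\ell\,(2\delta)^{-j}$. This proves the first bound in (3.2) for $|z|\le\delta$.

Finally, the Lie product formula and Hölder's inequality give $\|e^{-K-zW}\|_1\le Z(\operatorname{Re}z)$. Since $\varphi_1$ is real,
$$\frac{Z(\operatorname{Re}z)}{|Z(z)|}=e^{\varphi(\operatorname{Re}z)-\operatorname{Re}\varphi(z)}\le e^{C\ell|z|^2}.$$
This is the second bound. ∎

## 6 Concluding remarks and open problems

We have extended Wegner's bounds to interacting chains at positive density and temperature. The argument has three steps.

1. Up to time $t$, a local operator feels only $O(t)$ random variables.
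2. A common shift of these variables multiplies a charged operator by a phase.
3. For complex shifts, the disorder density and the Gibbs state grow in norm only at second order, while the phase decays at first order.

Several cases are not settled by our proof.

- *Rough disorder.* The upper bound requires three derivatives of the single-site density, so the uniform distribution is excluded. For that law, shifting $t$ variables by $1/t$ already changes the probability measure by an amount of order one.

- *Ground states.* Remark 3.2 shows that continuity of the density of states can fail at zero temperature. We do not know whether it remains bounded for fermions.

- *Higher dimensions.* In dimension $d$, the mean potential in the light cone produces a random phase of size $t^{1-d/2}$. In the plane, an extension of Proposition 3.8 to low temperatures by this method would need control of the thermal fluctuations of $N_I$. For $d\ge3$ the phase tends to zero and a different mechanism is needed.

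## Appendix A. A locality lemma

The following form of the Lieb–Robinson bound allows arbitrary on-site terms and non-self-adjoint generators.

**Lemma A.1.** *Let $K$ be a chain operator of bond strength at most $J$, let $X$ be an interval, and let $A\in\mathcal A_X$. Let $(b_r)$ be a non-decreasing sequence with $\|\operatorname{Im}K_{X_r}\|\le b_r$. For real $t$ set*
$$A_r(t)=e^{itK_{X_r}}Ae^{-itK_{X_r}},\qquad D_0=A_0,\qquad D_r=A_r-A_{r-1}\quad(r\ge1).$$
*Then $D_r(t)\in\mathcal A_{X_r}$, $\ e^{itK}Ae^{-itK}=\sum_rD_r(t)$, and*
$$\|D_r(t)\|\le\|A\|\,\frac{(4J|t|)^r}{r!}\,e^{2b_r|t|}.\tag{A.1}$$
*In particular, if $K$ is self-adjoint,*
$$\|e^{itK}Ae^{-itK}-A_r(t)\|\le\|A\|\,e^{4eJ|t|-r}.\tag{A.2}$$

**Proof.** The sum over $r$ is finite and telescopes. We have $\|e^{\pm itK_{X_r}}\|\le e^{b_r|t|}$, which gives (A.1) for $r=0$.

For $r\ge1$, let $B_r$ be the sum of the bond terms of $K_{X_r}$ that are not in $K_{X_{r-1}}$. There are at most two, so $\|B_r\|\le2J$. The new on-site terms commute with $A_{r-1}$. For $r\ge2$, $B_r$ commutes with $A_{r-2}$. Therefore
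$$\partial_tD_r=i[K_{X_r},D_r]+i[B_r,D_{r-1}],\qquad D_r(0)=0 .$$
For $t\ge0$, Duhamel's formula gives
$$\|D_r(t)\|\le4J\int_0^te^{2b_r(t-u)}\|D_{r-1}(u)\|\,du,$$
and (A.1) follows by induction. Negative times are treated in the same way. For (A.2), take $b_r=0$ and use $\sum_{j>r}y^j/j!\le e^{-r}e^{ey}$. ∎

## References

[AA] B. L. Altshuler, A. G. Aronov, Zero bias anomaly in tunnel resistance and electron-electron interaction, *Solid State Commun.* 30 (1979), 115.

[Ar] H. Araki, Gibbs states of a one dimensional quantum lattice, *Commun. Math. Phys.* 14 (1969), 120.

[Ch] V. Chulaevsky, Optimized estimates of the regularity of the conditional distribution of the sample mean, arXiv:1408.4365.

[CK] M. Campanino, A. Klein, A supersymmetric transfer matrix and differentiability of the density of states in the one-dimensional Anderson model, *Commun. Math. Phys.* 104 (1986), 227.

[CS] V. Chulaevsky, Y. Suhov, Wegner bounds for a two-particle tight binding model, *Commun. Math. Phys.* 283 (2008), 479.

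[ES] A. L. Efros, B. I. Shklovskii, Coulomb gap and low temperature conductivity of disordered systems, *J. Phys. C* 8 (1975), L49.

[Ha] M. B. Hastings, Quantum belief propagation: an algorithm for thermal quantum systems, *Phys. Rev. B* 76 (2007), 201102.

[HK] P. D. Hislop, F. Klopp, Optimal Wegner estimate and the density of states for N-body, interacting Schrödinger operators with random potentials, arXiv:1310.6959.

[IM] Y. Imry, S.-k. Ma, Random-field instability of the ordered state of continuous symmetry, *Phys. Rev. Lett.* 35 (1975), 1399.

[Ki] W. Kirsch, A Wegner estimate for multi-particle random Hamiltonians, arXiv:0704.2664.

[KZ] F. Klopp, H. Zenk, The integrated density of states for an interacting multiparticle homogeneous model and applications to the Anderson model, *Adv. Math. Phys.* 2009, 679827.

[LR] E. H. Lieb, D. W. Robinson, The finite group velocity of quantum spin systems, *Commun. Math. Phys.* 28 (1972), 251.

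[MS] R. Matos, J. Schenker, Localization and IDS regularity in the disordered Hubbard model within Hartree–Fock theory, arXiv:1906.10800.

[NSY] B. Nachtergaele, R. Sims, A. Young, Lieb–Robinson bounds, the spectral flow, and stability of the spectral gap for lattice fermion systems, *Contemp. Math.* 717 (2018), 93.

[RS] C. Rouzé, D. Stilck França, Rapid mixing of Gibbs samplers via quantum Dobrushin–Shlosman conditions, arXiv:2610.03578.

[Ru] H. H. Rugh, Cones and gauges in complex spaces: spectral gaps and complex Perron–Frobenius theory, *Ann. of Math.* 171 (2010), 1707.

[SA] M. Scandi, Á. M. Alhambra, Statistical mechanics of one-dimensional long range quantum systems: complex time evolution and transfer operators, arXiv:2612.13803.

[ST] B. Simon, M. Taylor, Harmonic analysis on SL(2,ℝ) and smoothness of the density of states in the one-dimensional Anderson model, *Commun. Math. Phys.* 101 (1985), 1.

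[We] F. Wegner, Bounds on the density of states in disordered systems, *Z. Phys. B* 44 (1981), 9.
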